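\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cad}{\mathcal{C}_{\mathrm{ad}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bdry}{\partial}

\begin{document}
\title{Sliceness of Two-Bridge Knots in Rational Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}

\begin{abstract}
We prove that a connected sum of $2$-bridge knots is slice in a boundary connected sum of Kawauchi manifolds if and only if it has finite concordance order. In particular, a $2$-bridge knot is slice in such a ball exactly when it is ribbon or amphichiral. The same obstruction works in every rational ball whose mod $2$ cup product satisfies a simple condition. It is a lattice embedding obstruction over the Gaussian integers, comes from real Seiberg--Witten theory, and applies to all alternating and Montesinos knots.
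\end{abstract}

\maketitle

\section{Introduction}
A knot in $S^3$ is \textit{slice} if it is the boundary of a smooth disk in $B^4$, and knots modulo slice knots form the \textit{knot concordance group} $\C$. If the disk may lie in any smooth rational homology ball with boundary $S^3$, one obtains the \textit{rationally slice} knots and the quotient $\C_\Q$ of $\C$ \cite{Cha07}. We work in the smooth category throughout.

Amphichirality is the basic source of the difference between the two notions. Cochran deduced from \cite{FS84} that the figure-eight knot is rationally slice, and Kawauchi \cite{Kaw09} extended this to all strongly negative amphichiral knots. A.~Levine \cite{Lev23} showed that Kawauchi's construction always yields the same rational ball, the \textit{Kawauchi manifold}, whose first homology is $\Z_2$. Di Prisa, Lee, and \c{S}avk \cite{DLS25} then proved that every negative amphichiral knot is slice in a boundary connected sum of Kawauchi manifolds. The same therefore holds for all knots built from these by connected sums and by satellites with slice patterns, such as the knots of infinite order in \cite{HKPS22}.

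For $2$-bridge knots, concordance is completely understood. Lisca \cite{Lis07a,Lis07b} applied Donaldson's theorem \cite{Don87} to double branched covers and found all relations among these knots in $\C$. In particular, a $2$-bridge knot has finite order exactly when it is ribbon or amphichiral. Such knots are rationally slice, and one expects that no other $2$-bridge knot is. Lee \cite{Lee25} confirmed this for the double twist knots, which are the $2$-bridge knots of genus one. Since the double branched cover of a rationally slice knot need not bound a rational ball, he worked with covers of large prime degree. His definite fillings of these covers come from a nullhomologous disk in a connected sum of copies of $\overline{\mathbb{CP}}{}^2$. For a general $2$-bridge knot such a disk need not exist, even if the signature is zero; see \cite{Bro26}.

In this paper, we show that the double branched cover can be used after all, for the following class of balls.

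\begin{definition}\label{def-adm}
A rational ball $V$ with boundary $S^3$ is \textit{admissible} if, for all $x,u,v\in H^1(V;\Z_2)$,
\[ xu=0\ \text{ and }\ u^2=xv\quad\Longrightarrow\quad u=0.\]
\end{definition}

If $4$ does not divide $|H_1(V;\Z)|$, then $H^1(V;\Z_2)$ has at most one nonzero element, whose square is nonzero, so $V$ is admissible. The condition can be checked one summand at a time in a boundary connected sum. Hence all sums of Kawauchi manifolds are admissible, and the knots that are slice in admissible balls form a subgroup of $\C$ containing every example mentioned above. We write $\Cad$ for the quotient, so that there are surjections $\C\to\Cad\to\C_\Q$. Our main result determines all relations among $2$-bridge knots in $\Cad$.

\begin{theorem}\label{thm-A}
For a connected sum $K$ of $2$-bridge knots, the following are equivalent:
\begin{itemize}
\item[(a)] $K$ is slice in a boundary connected sum of Kawauchi manifolds,
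\item[(b)] $K$ is slice in an admissible rational ball,
\item[(c)] $K$ has finite order in $\Cad$,
\item[(d)] $K$ has finite order in $\C$,
\item[(e)] $K$ is concordant to a possibly empty connected sum of amphichiral $2$-bridge knots.
\end{itemize}
For a single $2$-bridge knot, these conditions hold if and only if it is ribbon or amphichiral.
\end{theorem}

Thus the $2$-bridge knots generate a torsion-free subgroup of $\Cad$. To our knowledge the theorem is new already for the Kawauchi manifold itself. It falls short of a classification in $\C_\Q$, because we have not been able to remove admissibility. For double twist knots, Lee's theorem needs no such hypothesis.

Theorem \ref{thm-A} rests on a general obstruction. Suppose $K$ has a connected spanning surface whose Gordon--Litherland form \cite{GL78} is positive definite, with matrix $G$. Every alternating knot has one, and so does every Montesinos knot up to mirroring. If $K$ is slice, Donaldson's theorem gives $G=AA^T$ for a square integer matrix $A$. This fails for the figure-eight knot, where $\det G=5$. However, in that case
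\[ G=\begin{bmatrix}2&-1\\-1&3\end{bmatrix}=AA^*,\qquad A=\begin{bmatrix}1&1\\-1+i&-i\end{bmatrix},\]
where $A^*$ is the conjugate transpose. We prove that such a factorization always exists.

\begin{theorem}\label{thm-B}
Let $K$ be slice in an admissible rational ball, and let $G$ be the Gordon--Litherland matrix of a connected positive definite spanning surface of $K$. Then $G=AA^*$ for a square matrix $A$ over $\Z[i]$. In particular, $G\oplus G$ embeds in the standard lattice of the same rank.
\end{theorem}

There are two difficulties. First, the meridian may be divisible by $2$ in the homology of the disk complement, and then the ball has no double cover branched over the disk. We must begin with an unbranched cover of the ball, whose intersection form is necessarily indefinite. So Donaldson's theorem is not available. Second, the branched cover may acquire further rational homology, since the ball is not a $\Z_2$-homology ball.

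We handle the first difficulty with real Seiberg--Witten theory, which only sees the part of the cohomology on which the covering involution acts by $-1$. This theory is due to Tian and Wang \cite{TW09}, Nakamura \cite{Nak13}, Kato \cite{Kat22}, Konno, Miyazawa, and Taniguchi \cite{KMT24}, and Baraglia \cite{Bar25}. Diagonalization with local coefficients goes back to Fr{\o}yshov \cite{Fro12}, and Kang, Park, and Taniguchi \cite{KPT24} used the theory to show that certain rationally slice knots are not slice.

The new ingredient is our treatment of the second difficulty. The $2$-torsion of the ball provides many different branched covers with the same boundary. A parity count in the mod $2$ cohomology ring shows that one of them has no anti-invariant rational homology and also carries a Real spin$^c$ structure.

An alternating knot has definite spanning surfaces of both signs, which leads to a statement about the correction terms of Ozsv\'ath and Szab\'o \cite{OS03}.

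\begin{theorem}\label{thm-C}
If an alternating knot $K$ is slice in an admissible rational ball, then the correction terms of $\Sigma_2(K)\#\Sigma_2(K)$ vanish on a metabolizer of its linking form.
\end{theorem}

With a theorem of Greene \cite{Gre13}, this gives a partial converse to Kawauchi's construction.

\begin{corollary}\label{cor-mut}
An alternating knot with square-free determinant that is slice in an admissible rational ball is related to its mirror image by Conway mutations.
\end{corollary}

The method also has a consequence for ordinary concordance, with no hypothesis on a ball.

\begin{theorem}\label{thm-D}
Let $P$ be any pattern with nonzero winding number, and let $K$ and $J$ be connected sums of $2$-bridge knots. If $P(K)$ is concordant to $P(J)$, then $K\#K$ is concordant to $J\#J$.
\end{theorem}

For odd winding numbers this follows from Lisca's work and that of Cochran, Davis, and Ray \cite{CDR14}. The even case is the new one.

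Admissibility is used only to construct what we call a good cover of a slice disk (Definition \ref{def-good}). By Proposition \ref{prop-finite}, a positive answer to the following question would extend Theorem \ref{thm-A} to $\C_\Q$.

\begin{question}
Does every rationally slice knot bound a disk, in some rational ball, that has a good cover?
\end{question}

\subsection*{Organization}
Section \ref{sec-2} constructs good covers. Section \ref{sec-3} derives a lattice obstruction from a good cover and proves Theorem \ref{thm-B}. Section \ref{sec-4} contains the proofs of Theorem \ref{thm-C}, Corollary \ref{cor-mut}, and Theorem \ref{thm-A}. Theorem \ref{thm-D} is proved in Section \ref{sec-5}.

\section{Good covers of rational slice disks}\label{sec-2}
In this section, we choose the cover on which the gauge theory will take place. Let $K$ bound a disk $\Delta$ in a rational ball $V$, let $W=V-\nu\Delta$, and let $\mu$ be a meridian. Then $W$ has the rational homology of a circle and $\pi_1(V)=\pi_1(W)/\langle\!\langle\mu\rangle\!\rangle$. Let
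\[\phi:\pi_1(W)\to\Z\]
be the epimorphism with $c=\phi(\mu)>0$. The integer $c$ is the \textit{complexity} of $\Delta$ \cite{Cha07}. We identify $H^1(V;\Z_2)$ with the group of classes in $H^1(W;\Z_2)$ that vanish on $\mu$.

For a class $a\in H^1(-;\Z_2)$, write $\Z_a$ and $\Q_a$ for the local systems with monodromy $(-1)^a$. Let $\beta_a$ be the Bockstein map of $0\to\Z_a\xrightarrow{2}\Z_a\to\Z_2\to0$. For every $b\in H^1(-;\Z_2)$,
\begin{equation}\label{eqn-bock}
\beta_a(b)\equiv b^2+ab\pmod 2.
\end{equation}
Indeed, regard $a$ and $b$ as $\{0,1\}$-valued functions on the fundamental group. The twisted coboundary of $b$ is $b(g)+(-1)^{a(g)}b(h)-b(gh)=2b(g)b(h)-2a(g)b(h)$.

If $V'\to V$ is a connected $m$-fold cover, then $\bdry V'$ consists of $m$ spheres and $\Delta$ lifts to $m$ disks. We denote the preimage of $W$ by $W'$.

\begin{definition}\label{def-good}
A \textit{good cover} of $\Delta$ of degree $m$ is a connected $m$-fold cover $V'\to V$ together with a class $a\in H^1(W';\Z_2)$ such that
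\begin{itemize}
\item[(G1)] $a$ is nonzero on the meridian of each of the $m$ disks,
\item[(G2)] $H^1(W';\Q_a)=0$,
\item[(G3)] $a^2=b^2+ab$ for some $b\in H^1(W';\Z_2)$.
\end{itemize}
\end{definition}

For the rest of this section, let $m$ be the largest power of $2$ dividing $c$, and let $V'$ be the cyclic cover given by $\phi$ mod $m$. Put
\[ t=\phi/m \bmod 2\ \in H^1(W';\Z_2).\]
This class satisfies (G1), and $t^2=0$ because $t$ has an integral lift. For $u\in H^1(V;\Z_2)$, let $u'$ be its pullback to $W'$. Then
\[a_u=t+u'\]
also satisfies (G1). Let $\zeta=e^{\pi i/m}$, and define a character of $\pi_1(W)$ by
\[\theta_u(g)=\zeta^{\phi(g)}(-1)^{u(g)}.\]
Its restriction to $\pi_1(W')$ is $(-1)^{a_u}$, and $\theta_u(\mu)=-1$. The module $\Q(\zeta)$, with action $\theta_u$, is induced from $\Q_{a_u}$. By Shapiro's lemma,
\begin{equation}\label{eqn-shapiro}
H^1(W';\Q_{a_u})\cong H^1(W;\Q(\zeta)_{\theta_u}).
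\end{equation}

We first record an easy case, which will be used in Section \ref{sec-5}.

\begin{lemma}\label{lem-Z}
If $H_1(W;\Z)\cong\Z$, then $(V',t)$ is a good cover.
\end{lemma}
\begin{proof}
Condition (G3) holds with $b=0$. Let $s$ generate the deck group of the infinite cyclic cover of $W$. By the Milnor exact sequence, $s-1$ acts surjectively on the first homology of this cover. This finitely generated module is therefore annihilated by some $f\in\Z[s^{\pm1}]$ with $f(1)=1$. Since $1-\zeta$ is not a unit of $\Z[\zeta]$, we have $f(\zeta^{\pm1})\ne0$. As $\zeta\neq1$, the right-hand side of (\ref{eqn-shapiro}) vanishes for $u=0$.
\end{proof}

In general $t$ need not satisfy (G2), while the other classes $a_u$ need not satisfy (G3). The next proposition shows that both conditions can be met at once.

\begin{proposition}\label{prop-good}
If $V$ is admissible, then $m\le2$, and $(V',a_u)$ is a good cover for some $u\in H^1(V;\Z_2)$.
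\end{proposition}
\begin{proof}
Taking $x=0$ in Definition \ref{def-adm}, we see that every nonzero class in $H^1(V;\Z_2)$ has nonzero square. Hence $H_1(V;\Z)$ has no quotient $\Z_4$. It has the quotient $\Z_c$, so $m\le2$.

Let $x\in H^1(V;\Z_2)$ be $0$ if $m=1$, and $\phi$ mod $2$ if $m=2$. Set
\[E=\{u\in H^1(V;\Z_2)\mid xu=0\text{ in }H^2(V;\Z_2)\}.\]

\noindent\textbf{Claim 1.} If $u\in E$ and $(u')^2=0$, then $u=0$.\medskip

With $\Z_2$ coefficients there is an exact sequence
\[0\to H^1(V)\to H^1(W)\to H^2(V,W)\to H^2(V)\to H^2(W),\]
where $H^2(V,W)=\Z_2$ and the map into it is evaluation on $\mu$. If $m=1$, this map is onto, so $H^2(V)\to H^2(W)$ is injective. Then $u^2=0$ on $V$, and $u=0$.

Suppose $m=2$. The class $x^2$ is nonzero on $V$. It vanishes on $W$, where $x$ has the integral lift $\phi$. Thus the kernel of $H^2(V)\to H^2(W)$ is $\{0,x^2\}$, and $H^1(W)=H^1(V)$. The Gysin sequence of $W'\to W$ shows that $u^2=xv$ on $W$ for some $v\in H^1(V)$. On $V$, we then have $u^2=xv$ or $u^2=x(v+x)$. Since $xu=0$, admissibility gives $u=0$.\medskip

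\noindent\textbf{Claim 2.} If $H^1(W';\Q_{a_u})\ne0$, then $(y')^2+a_uy'=0$ for some nonzero $y\in E$.\medskip

By (\ref{eqn-shapiro}), there is a non-principal crossed homomorphism
\[F:\pi_1(W)\to\Q(\zeta),\qquad F(gh)=F(g)+\theta_u(g)F(h).\]
Since $\theta_u(\mu)=-1$, we may subtract a principal one to arrange that $F(\mu)=0$. The ring $R=\Z[\zeta]$ is $\Z$ or $\Z[i]$, and $\pi_1(W)$ is finitely generated. After rescaling, we may therefore assume that the values of $F$ generate $R$ as an $R$-module. Reducing $F$ modulo $1-\zeta$ gives a nonzero homomorphism $y:\pi_1(W)\to\Z_2$ with $y(\mu)=0$. So $y\in H^1(V;\Z_2)$.

If $m=1$, then $y\in E$ automatically, and we put $f=F$. If $m=2$, write $F=f_1+if_2$ with integer-valued $f_1,f_2$, and put $f=f_1+f_2$. Then $y=f$ mod $2$. Multiplication by $\pm i$ exchanges the two coordinates of $R/2R$, so
\begin{equation}\label{eqn-xy}
f_1(gh)\equiv f_1(g)+f_1(h)+x(g)y(h)\pmod2.
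\end{equation}
The homomorphism $(F\bmod2,\,x):\pi_1(W)\to(R/2R)\rtimes\Z_2$ kills $\mu$. Hence $f_1$ mod $2$ is a function on $\pi_1(V)$, and (\ref{eqn-xy}) says that $xy=0$ on $V$. So $y\in E$ in this case too.

In both cases, $f$ restricts to a $\Z_{a_u}$-valued cocycle on $\pi_1(W')$ that lifts $y'$. Thus $\beta_{a_u}(y')=0$, and Claim 2 follows from (\ref{eqn-bock}).\medskip

Now consider the finite set
\[S=\{(u,v)\in E\times E\mid a_u^2+a_ua_v+a_v^2=0\text{ in }H^2(W';\Z_2)\}.\]
It is invariant under exchanging $u$ and $v$. A diagonal pair $(u,u)$ lies in $S$ exactly when $a_u^2=(u')^2$ vanishes. By Claim 1, the only such pair is $(0,0)$. Therefore $|S|$ is odd, and we can choose $u\in E$ for which the set $\{v\mid(u,v)\in S\}$ has an odd number of elements. This set is a coset of the $\Z_2$-vector space
\[\{y\in E\mid (y')^2+a_uy'=0\},\]
which must then be zero. By Claim 2, $a_u$ satisfies (G2). It satisfies (G3) with $b=a_v$ for the element $v$ of the coset.
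\end{proof}

\section{Rational slice obstruction via double branched covers}\label{sec-3}
In this section, we extract a lattice embedding from a good cover and prove Theorem \ref{thm-B}. For an abelian group $B$ with an involution, $B^-$ denotes the $(-1)$-eigenspace of $B\otimes\Z[\frac12]$. Cohomology has integer coefficients unless otherwise indicated.

\subsection{Real spin$^c$ structures}
Let $\iota$ be an orientation-preserving isometric involution of a Riemannian $4$-manifold. We call a spin$^c$ structure $\s$ \textit{anti-invariant} if $\iota^*\s$ is isomorphic to the conjugate $\bar\s$. Equivalently, $\iota$ lifts to an antilinear isometry $I$ of the spinor bundles with $I(v\cdot\psi)=d\iota(v)\cdot I(\psi)$ for all tangent vectors $v$. Two such lifts differ by a $U(1)$-valued function. A lift with $I^2=1$ is a \textit{Real structure}.

The local model is the involution $(z,w)\mapsto(z,-w)$ of $\mathbb C^2$. Let $j$ be the quaternionic structure on the spinors, which is antilinear and commutes with Clifford multiplication by real vectors. If $e_3,e_4$ is an orthonormal basis of the $w$-plane, then
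\begin{equation}\label{eqn-model}
I_0=e_3e_4j
\end{equation}
is a Real structure, because $(e_3e_4)^2=j^2=-1$.

The following inequality is known; see \cite{KMT24,Bar25}, and \cite{Nak13} for free involutions. We include the argument to make clear that the invariant part of the cohomology is unrestricted.

\begin{theorem}\label{thm-real}
Let $Z$ be a closed, connected, oriented $4$-manifold with an orientation-preserving involution $\iota$ whose fixed set is a nonempty surface. Suppose that $H^1(Z;\R)^-=0$ and that $H^2(Z;\R)^-$ is negative definite. Then every anti-invariant spin$^c$ structure $\s$ satisfies $c_1(\s)^2\le\sigma(Z)$.
\end{theorem}
\begin{proof}
Choose an invariant metric and an antilinear lift $I$. Then $I^2=h$ for a function $h:Z\to U(1)$, and $h\circ\iota=\bar h$ because $I$ commutes with $I^2$. The class of $h$ in $H^1(Z)$ is anti-invariant, hence zero. At a fixed point $p$, the lift $I$ is a unit multiple of (\ref{eqn-model}), so $h(p)=1$. Thus $h=e^{if}$ with $f(p)=0$ and $f\circ\iota=-f$. Replacing $I$ by $e^{-if/2}I$, we obtain a Real structure.

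By averaging, choose a spin$^c$ connection $A$ that commutes with $I$. Let $I$ act on imaginary-valued forms by $-\iota^*$. The Seiberg--Witten map
\[(\alpha,\psi)\longmapsto\big(d^*\alpha,\ F^+_{A+\alpha}-q(\psi),\ D_{A+\alpha}\psi\big)\]
commutes with $I$, and we restrict it to the $I$-fixed subspaces of the Sobolev completions. None of $H^0$, $H^1$, and $H^+$ has an anti-invariant part, so $d^*+d^+$ is an isomorphism on the fixed forms. In particular $\alpha$ has no harmonic part, and preimages of bounded sets are bounded by \cite{BF04}. The real index of $D_A$ on fixed spinors equals its complex index on all spinors, which is $k=(c_1(\s)^2-\sigma(Z))/8$.

The restricted map is equivariant for the action $\psi\mapsto-\psi$ of $\Z_2$, and it is an affine isomorphism on the locus $\psi=0$. Finite-dimensional approximation \cite{BF04} gives a pointed $\Z_2$-map
\[(\R^r\oplus\widetilde\R^{\,l+k})^+\to(\R^r\oplus\widetilde\R^{\,l})^+\]
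of degree $\pm1$ on the fixed spheres, where $\widetilde\R$ is the sign representation. By the Borsuk--Ulam theorem, $k\le0$.
\end{proof}

\subsection{The branched cover}
Fix a good cover $(V',a)$ of degree $m$, and put $Y=\Sigma_2(K)$. By (G1), the double cover $\widetilde W\to W'$ defined by $a$ extends to a double cover $X\to V'$ branched over the $m$ disks. The manifold $X$ is connected, and $\bdry X$ consists of $m$ copies of $Y$. Let $\iota$ be the covering involution. Recall that $H^2(Y)$ has odd order and that $\iota$ acts on it by $-1$. In particular, $c_1$ identifies the spin$^c$ structures on $Y$ with $H^2(Y)$.

\begin{lemma}\label{lem-acyclic}
$H_*(X;\Q)^-\cong H_*(W';\Q_a)=0$.
\end{lemma}
\begin{proof}
The neighborhoods $D^2\times D^2$ of the fixed disks and their frontiers $D^2\times S^1$ have no anti-invariant homology, which gives the isomorphism. The groups vanish in degrees $0$ and $4$, and in degree $1$ by (G2). Since $\iota$ preserves each boundary component, $H^0(\bdry X;\Q)^-=0$. Hence $H_3(X;\Q)^-\cong H^1(X,\bdry X;\Q)^-=0$. The group in degree $2$ then vanishes because $\chi(W')=m\chi(W)=0$.
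\end{proof}

The next lemma is where (G3) is needed. Its second step is Nakamura's construction of spin$^{c_-}$ structures \cite{Nak13}.

\begin{lemma}\label{lem-spinc}
$X$ has an anti-invariant spin$^c$ structure.
\end{lemma}
\begin{proof}
First, we show that $w_2(W')+a^2$ lifts to $H^2(W';\Z_a)$. The class $a^2$ lifts by (G3) and (\ref{eqn-bock}). If $z\in H_2(W';\Z_a)$, then $\langle w_2(W'),z\rangle\equiv z\cdot z$ mod $2$ by Wu's formula. The integer $z\cdot z$ is zero, since $z$ is torsion by Lemma \ref{lem-acyclic}. Now apply the universal coefficient theorem to the free complex $C_*(W';\Z_a)$. It shows that $w_2(W')$ lies in $\operatorname{Ext}(H_1(W';\Z_a),\Z_2)$, and hence lifts to $\operatorname{Ext}(H_1(W';\Z_a),\Z)\subset H^2(W';\Z_a)$.

Second, we construct a Real structure over $\widetilde W$. Choose an invariant metric on $X$ that is flat on the neighborhoods $D^2\times D^2$. Every class in $H^2(W';\Z_a)$ is the twisted Euler class of a plane bundle with first Stiefel--Whitney class $a$. So there is an $O(2)$-bundle $\eta$ with
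\[w_1(\eta)=a,\qquad w_2(\eta)=w_2(W')+a^2.\]
Let $\mathrm{Pin}^-(2)=U(1)\cup jU(1)\subset Sp(1)$. The group $\Gamma=\mathrm{Spin}(4)\times_{\pm1}\mathrm{Pin}^-(2)$ is a double cover of $SO(4)\times O(2)$. The obstruction to lifting $(TW',\eta)$ to $\Gamma$ is $w_2(W')+w_2(\eta)+w_1(\eta)^2=0$. Choose a lift. The actions $[q_+,q_-,g]\psi=q_\pm\psi g^{-1}$ of $\Gamma$ on $\mathbb H$ define real bundles $S^\pm$ over $W'$ with a Clifford multiplication. The identity component of $\Gamma$ is $\mathrm{Spin}^c(4)$, so the pullbacks of $S^\pm$ to $\widetilde W$ are the spinor bundles of a spin$^c$ structure. The involution $\iota$ lifts tautologically to an involution $I$ of these pullbacks. It is antilinear because $j$ anticommutes with $i$.

Third, we extend $I$ over each $D^2\times D^2$, which carries the Real structure $I_0$ of (\ref{eqn-model}). Since $H^2(D^2\times S^1)=0$, we can identify the two spin$^c$ structures along $D^2\times S^1$. There $I=hI_0$ for a $U(1)$-valued function $h$, and $I^2=I_0^2=1$ gives $h\circ\iota=h$. So $h=w^{2k}e^{if}$, where $w$ is the coordinate on $S^1$, $k\in\Z$, and $f\circ\iota=f$. For $g=i^kw^ke^{if/2}$ we have
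\[gI_0g^{-1}=g\cdot(g\circ\iota)\,I_0=hI_0=I.\]
After changing the identification by $g$, the two Real structures glue.
\end{proof}

A \textit{metabolizer} of a linking form is a subgroup equal to its own orthogonal complement. Define
\[\M=\operatorname{im}\big(H^2(X)^-\to H^2(\bdry X)=H^2(Y)^m\big).\]

\begin{lemma}\label{lem-met}
The subgroup $\M$ is a metabolizer. Every spin$^c$ structure on $\bdry X$ with first Chern class in $\M$ extends to an anti-invariant spin$^c$ structure on $X$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-acyclic}, the groups $H^2(X)^-$ and $H^3(X,\bdry X)^-$ are finite. We identify them with the groups of anti-invariant integral classes of odd order. The linking pairing between the torsion subgroups of $H^2(X)$ and $H^3(X,\bdry X)$ is nonsingular and $\iota$-invariant, so it remains nonsingular on these two subgroups. Up to sign, the coboundary $\delta:H^2(\bdry X)\to H^3(X,\bdry X)^-$ is adjoint to restriction. Hence $\M^\perp=\ker\delta=\M$.

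Let $\s_0$ be given by Lemma \ref{lem-spinc}. Since $c_1(\s_0)$ is anti-invariant, its restriction to $\bdry X$ lies in $\M$. For $h\in H^2(X)^-$, the spin$^c$ structure $\s_0+h$ is anti-invariant and has first Chern class $c_1(\s_0)+2h$. As $|\M|$ is odd, the restrictions of these classes exhaust $\M$.
\end{proof}

\subsection{The lattice embedding}
Let $F$ be a connected spanning surface of $K$ with positive definite Gordon--Litherland lattice $\Lambda$ of rank $n$. Push $F$ into $B^4$, and let $X_F$ be the double cover of $B^4$ branched over it. Then $X_F$ is simply connected, its boundary is $Y$, and its intersection lattice is $\Lambda$ \cite{GL78}. We identify $H^2(X_F)$ with the dual lattice $\Lambda^*$, and $H^2(Y)$ with $\Lambda^*/\Lambda$. The spin$^c$ structures on $X_F$ correspond, through $c_1$, to the characteristic covectors of $\Lambda$. All of them are anti-invariant, since $H^2(X_F)$ is torsion-free and $H^2(B^4;\Q)=0$.

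Let $\Lambda_\M\subset(\Lambda^*)^m$ be the preimage of $\M$. Because $\M$ is a metabolizer, $\Lambda_\M$ is an integral unimodular lattice containing $\Lambda^m$.

\begin{proposition}\label{prop-lattice}
If $\xi\in\Lambda_\M$ is a characteristic covector of $\Lambda^m$, then $|\xi|^2\ge mn$. Consequently, $\Lambda_\M\cong\langle1\rangle^{mn}$.
\end{proposition}
\begin{proof}
Glue a copy of $-X_F$ to each boundary component of $X$ to obtain a closed manifold $Z$ with an involution. Since $Y$ is a rational homology sphere, Lemma \ref{lem-acyclic} shows that $H^1(Z;\R)^-=0$ and that $H^2(Z;\R)^-$ is the negative definite space of dimension $mn$ carried by the copies of $-X_F$. The quotient of $Z$ is an unbranched $m$-fold cover of the rational homology sphere $V\cup B^4$, so its signature is zero. Hence the invariant part of $H^2(Z;\R)$ has signature zero, and $\sigma(Z)=-mn$.

The covector $\xi$ defines an anti-invariant spin$^c$ structure on the copies of $-X_F$. By Lemma \ref{lem-met}, it extends to a spin$^c$ structure $\s$ on $Z$ whose restriction to $X$ is anti-invariant. Since $H^1(Y)=0$, a spin$^c$ structure on $Z$ is determined by its restrictions to the pieces, so $\s$ is anti-invariant. The class $c_1(\s)|_X$ is torsion by Lemma \ref{lem-acyclic}, and therefore $c_1(\s)^2=-|\xi|^2$. Theorem \ref{thm-real} now gives $|\xi|^2\ge mn$.

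In particular, every characteristic vector of $\Lambda_\M$ has square at least the rank. By Elkies' theorem \cite{Elk95}, a positive definite unimodular lattice with this property is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Use the good cover $(V',a_u)$ of Proposition \ref{prop-good}. If $m=1$, then $\Lambda\subset\Lambda_\M\cong\langle1\rangle^n$, and $A$ can be taken to have integer entries.

Suppose $m=2$. Then $\widetilde W$ is the $\Z_4$-cover of $W$ defined by $\theta_u$. A generator of its deck group extends to a symmetry $\tau$ of $X$ that exchanges the two boundary components and satisfies $\tau^2=\iota$. Identify the second component with the first by means of $\tau$. Since $\tau^*$ preserves $H^2(X)^-$, the metabolizer $\M$ is invariant under $(\alpha,\beta)\mapsto(\beta,-\alpha)$. The same formula therefore defines an isometry $T$ of $\Lambda_\M$ with $T^2=-1$.

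The isometry $T$ permutes the unit vectors of $\Lambda_\M\cong\langle1\rangle^{2n}$, and $Te\perp e$ for each of them. So there is an orthonormal basis $e_1,Te_1,\dots,e_n,Te_n$. Letting $i$ act as $T$ identifies $\Lambda_\M$ with $\Z[i]^n$. The standard Hermitian product of $v$ and $w$ is then $v\cdot w+i\,(v\cdot Tw)$. For $v,w\in\Lambda\oplus0$, the second term vanishes. The coordinates of a basis of $\Lambda\oplus0$ thus form the rows of a matrix $A$ with $AA^*=G$.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sec-4}
In this section, we translate Proposition \ref{prop-lattice} into a statement about correction terms, and then apply Lisca's analysis of linear lattices. The passage between the two kinds of obstruction follows Greene \cite{Gre17}. Its advantage here is that slice summands can be cancelled.

For a $\Z_2$-homology sphere $Y$ and $\alpha\in H^2(Y)$, let $d(Y,\alpha)$ be the correction term of the spin$^c$ structure with first Chern class $\alpha$. Correction terms are additive under connected sum and change sign with the orientation \cite{OS03}. We call $Y$ \textit{$d$-null} if $d(Y,\cdot)$ vanishes on some metabolizer. The double branched cover of a slice knot is $d$-null \cite{OS03,JN07}.

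\begin{proposition}\label{prop-d}
If an alternating knot $K$ bounds a disk in a rational ball with a good cover of degree $m$, then $\#_m\Sigma_2(K)$ is $d$-null.
\end{proposition}
\begin{proof}
The two checkerboard surfaces of a reduced alternating diagram are definite, with opposite signs. Let $F$ be the positive one. By Ozsv\'ath and Szab\'o \cite[Theorem 3.4]{OS05} (see also \cite{Gre13}),
\[d(-Y,\alpha)=\max_\xi\frac{n-|\xi|^2}{4},\]
where $\xi$ runs over the characteristic covectors of $\Lambda$ that restrict to $\alpha$. Let $(\alpha_1,\dots,\alpha_m)\in\M$, and choose a maximizing covector for each $\alpha_k$. Proposition \ref{prop-lattice} gives $\sum_kd(-Y,\alpha_k)\le0$.

The definition of $\M$ involves neither $F$ nor an orientation. Reversing the orientation of $V$ and using the other checkerboard surface gives $\sum_kd(Y,\alpha_k)\le0$. Hence the sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C} and Corollary \ref{cor-mut}]
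By Propositions \ref{prop-good} and \ref{prop-d}, either $Y$ or $Y\#Y$ is $d$-null. In both cases $Y\#Y$ is $d$-null, which is the theorem.

If $|H^2(Y)|$ is square-free, the linking form of $Y$ has no nonzero isotropic subgroup. A metabolizer for $Y\#Y$ then meets both factors trivially, so it is the graph of an automorphism $\varphi$ of $H^2(Y)$. For the metabolizer given by the theorem, $d(Y,\alpha)=d(-Y,\varphi(\alpha))$ for all $\alpha$. Greene \cite{Gre13} proved that two alternating knots are related by Conway mutations whenever the correction terms of their double branched covers are isomorphic in this sense. We apply this to $K$ and its mirror image.
\end{proof}

Each lens space bounds a canonical negative definite linear plumbing. For a connected sum $Y$ of lens spaces, let $Q_Y$ be the direct sum of the intersection lattices of these plumbings. We use Lisca's work in the following form.

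\begin{theorem}[Lisca \cite{Lis07a,Lis07b}]\label{thm-Lisca}
\leavevmode
\begin{itemize}
\item[(1)] Let $K$ be a nonempty connected sum of $2$-bridge knots, and let $Y=\Sigma_2(K)$. Suppose that $Q_Y$ and $Q_{-Y}$ each embed in the standard negative definite lattice of the same rank. Then one summand of $K$, or the connected sum of two of its summands, is slice.
\item[(2)] A $2$-bridge knot has finite order in $\C$ if and only if it is ribbon or amphichiral.
\end{itemize}
\end{theorem}

Part (1) is the inductive step in the proof of \cite[Theorem 1.1]{Lis07b}. There a rational ball is used to produce the two embeddings, and the embeddings are shown to force one or two summands to lie in an explicit list, whose knots are slice.

\begin{lemma}\label{lem-null}
\leavevmode
\begin{itemize}
\item[(1)] If a connected sum $Y$ of lens spaces of odd order is $d$-null, then $Q_Y$ and $Q_{-Y}$ embed as in Theorem \ref{thm-Lisca}.
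\item[(2)] If $Y_1\#Y_2$ and $Y_2$ are $d$-null, then so is $Y_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The metabolizer determines a unimodular overlattice of $Q_Y$, say of rank $r$. A characteristic vector $\xi$ of this overlattice gives a spin$^c$ structure on the plumbing whose restriction to $Y$ has correction term zero. The inequality of \cite[Theorem 9.6]{OS03} gives $\xi^2+r\le0$, so the overlattice is standard by \cite{Elk95}. The same argument applies to $-Y$.

(2) Let $N$ and $N_2$ be metabolizers on which the correction terms of $Y_1\#Y_2$ and $Y_2$ vanish. Put
\[N_1=\{\alpha\in H^2(Y_1)\mid(\alpha,\beta)\in N\text{ for some }\beta\in N_2\}.\]
By additivity, $d(Y_1,\cdot)$ vanishes on $N_1$. With $L=0\oplus N_2$, we have $N_1\oplus N_2=(N\cap L^\perp)+L$. The orthogonal complement of this subgroup is $(N+L)\cap L^\perp$, which is the same subgroup because $L\subset L^\perp$. So $N_1$ is a metabolizer.
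\end{proof}

\begin{proposition}\label{prop-finite}
If a connected sum $K$ of $2$-bridge knots bounds a disk in a rational ball with a good cover, then $K$ has finite order in $\C$.
\end{proposition}
\begin{proof}
The knot $K$ is alternating, so $\Sigma_2(\#_mK)$ is $d$-null by Proposition \ref{prop-d}. It is therefore enough to show that a connected sum $J$ of $2$-bridge knots is slice whenever $\Sigma_2(J)$ is $d$-null. We use induction on the number of summands, the empty sum being trivial. By Lemma \ref{lem-null}(1) and Theorem \ref{thm-Lisca}(1), we can write $J=J_1\#J_2$, where $J_2$ is slice and consists of one or two of the summands. By Lemma \ref{lem-null}(2), $\Sigma_2(J_1)$ is $d$-null. So $J_1$ is slice by induction, and hence so is $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Clearly (a) implies (b), and (b) implies (c). If (c) holds, then $\#_NK$ is slice in an admissible ball for some $N\ge1$. Propositions \ref{prop-good} and \ref{prop-finite}, applied to $\#_NK$, give (d).

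We show that (d) implies (e) by induction on the number of summands of $K$. Suppose $K$ has at least one summand and $\#_NK$ is slice. By Lemma \ref{lem-null}(1), we may apply Theorem \ref{thm-Lisca}(1) to $\#_NK$. There are two possibilities. In the first, one or two summands of $K$ form a slice knot, and we delete them. In the second, $J\#J$ is slice for a summand $J$ of $K$. Then $J$ is ribbon or amphichiral by Theorem \ref{thm-Lisca}(2), and we set it aside. In either case the remaining sum is shorter and has finite order.

Finally, $2$-bridge knots are invertible, so the amphichiral ones are negative amphichiral. They are slice in boundary connected sums of Kawauchi manifolds \cite{Kaw09,Lev23,DLS25}, and hence (e) implies (a). The statement about a single knot follows from (d) and Theorem \ref{thm-Lisca}(2).
\end{proof}

\section{Satellites of two-bridge knots}\label{sec-5}
In this section, we prove Theorem \ref{thm-D}. The construction of the rational ball is taken from \cite{CFHH13,CDR14}. This ball need not be admissible, but its slice disk is covered by Lemma \ref{lem-Z}.

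\begin{proof}[Proof of Theorem \ref{thm-D}]
Let $w\ne0$ be the winding number of $P$, and let $L=K\#-J$, where $-J$ is the concordance inverse of $J$. The formula
\[R(\,\cdot\,)=P(\,\cdot\,\#J)\#-P(J)\]
defines a satellite operator of winding number $w$. If $U$ is the unknot, then $R(U)$ is slice. The knot $R(L)$ is concordant to $P(K)\#-P(J)$, so it is slice as well.

Take $S^3_0(L)\times[0,1]$ and $S^3_0(R(U))\times[0,1]$. At level $1$, identify the surgery solid torus of the first with a neighborhood of the axis of the pattern in the second, matching the zero framings. The result is a cobordism $C$ from $S^3_0(L)\sqcup S^3_0(R(U))$ to $S^3_0(R(L))$ with $\chi(C)=0$. By the Mayer--Vietoris sequence, $H_1(C)\cong\Z$. The meridians of $R(U)$ and $R(L)$ are generators, and the meridian of $L$ is $w$ times a generator.

Cap off $S^3_0(R(U))$ and $S^3_0(R(L))$ by slice disk complements. This gives a manifold $W$ with
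\[\bdry W=S^3_0(L),\qquad H_1(W)\cong\Z,\qquad\chi(W)=0.\]
Attach a $0$-framed $2$-handle along the meridian of $L$. The resulting manifold $V$ has $\bdry V=S^3$, $H_1(V)\cong\Z_{|w|}$, and $\chi(V)=1$, so it is a rational ball. The cocore of the handle is a slice disk for $L$ with complement $W$.

This disk has a good cover by Lemma \ref{lem-Z}, so $L$ has finite order in $\C$ by Proposition \ref{prop-finite}. By Theorem \ref{thm-A}, $L$ is concordant to a connected sum of amphichiral $2$-bridge knots. Therefore $L\#L$ is slice.
\end{proof}

\end{document}
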